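\documentclass{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Large Deviations and Condensation of Time-Averaged Mean-Square
Displacement for Langevin Equation with Fluctuating Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scatter of the time-averaged mean-square displacement (TAMSD) is a probe
of a diffusivity which fluctuates in time. Uneyama, Miyaguchi and Akimoto
expressed the relative standard deviation (RSD) of the TAMSD by the
correlation function of the diffusivity. In this work, we go from the second
moment to the whole long time distribution. For bounded, Markovian and
matrix-valued diffusivities, we prove a large deviation principle for the
TAMSD at an arbitrary time difference $\Delta$. The long time RSD is recovered
from the curvature of the rate function. The rate function can become exactly
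linear beyond a finite value of the TAMSD. For isotropic switching
diffusivities with detailed balance and one fastest state, we prove that this
condensation always occurs in one and two dimensions. In $n\ge3$ dimensions it
has a threshold, which is controlled by an effective inverse-square potential.
For the two-state model in an explicit range of parameters, the condensation
occurs if and only if $k_fk_s\Delta^2>\frac34(n-2)^2(1-D_s/D_f)$, where
$k_{f},k_s$ are the transition rates and $D_f,D_s$ are the diffusion
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Tracking experiments and molecular simulations often provide a few long
trajectories rather than a large ensemble. The mean-square displacement (MSD)
is then estimated by the time-averaged MSD (TAMSD),
\begin{equation}
 \overline{\delta^2(\Delta;t)}\equiv\frac1{t-\Delta}\int_0^{t-\Delta}ds\,
 |\bm r(s+\Delta)-\bm r(s)|^2 ,
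\end{equation}
for a trajectory $\bm r(s)$ of duration $t$ and a time difference $\Delta$.
This estimate differs from one trajectory to another. Its scatter is commonly
measured by the relative standard deviation (RSD) $\Sigma(t;\Delta)$, which is
the standard deviation of the TAMSD divided by its mean.

The scatter is especially informative when the diffusivity itself changes in
time, as it does in supercooled liquids, polymers and proteins
\cite{review}. Uneyama, Miyaguchi and Akimoto \cite{UMA} studied the Langevin
equation with a stationary random diffusion matrix $\bm D(t)$, and obtained
\begin{equation}
 \label{uma}
 \Sigma^2(t;\Delta)\approx\frac2{t^2}\int_0^tds\,(t-s)\psi_1(s),\qquad
 \psi_1(s)\equiv\frac{\langle\tr\bm D(s)\tr\bm D(0)\rangle}
 {(\tr\langle\bm D\rangle)^2}-1 .
\end{equation}
This formula applies when $\Delta$ is much shorter than both $t$ and the
relaxation time $\tau$ of the diffusivity. It has since been extended to
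power-law trapping times \cite{MAY} and to the tensor version of the TAMSD
\cite{Miyaguchi}. Exact variances are available for switching diffusion
\cite{Grebenkov} and for randomly modulated Gaussian processes \cite{LGP}.
Limit distributions are known for nonstationary diffusivities \cite{AY}.

These results concern low moments or typical fluctuations. They do not
determine the probability that a long measurement misses the mean by a finite
amount. For Brownian motion and other Gaussian processes, the distribution
and the large deviations of the TAMSD follow from the theory of Gaussian
quadratic forms \cite{AG,Gajda,BD}. For switching diffusion, Gu\'eneau,
Majumdar, Schehr and Schorlepp obtained the large deviations of the
\emph{displacement} and found condensation transitions \cite{GMS,GSMS}.
Neither approach gives the large deviations of the TAMSD with a fluctuating
diffusivity. The process is not Gaussian, and, unlike the displacement, the
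TAMSD depends on more than the time integral of $\bm D$. To our knowledge,
this problem has been open even for the Markovian two-state model.

In this work, we first prove a large deviation principle for the TAMSD, with
no assumption on $\Delta/\tau$. We show that the long time form of
Eq.~\eqref{uma} is contained in the curvature of the rate function. Then we
show that the rate function can have a transition to a linear branch, and we
derive a criterion for it. We apply the criterion to two-state models with
Markovian and non-Markovian transitions, and obtain an exact critical time
difference. Finally, we compare our results with the RSD analysis and with
other condensation transitions.

\section{Model}

We use the $n$-dimensional Langevin equation of Ref.~\cite{UMA},
\begin{equation}
 \frac{d\bm r(t)}{dt}=\sqrt2\,\bm B(t)\cdot\bm w(t),\qquad
 \bm D(t)\equiv\bm B(t)\cdot\bm B^{\mathrm T}(t),
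\end{equation}
where $\bm w(t)$ is the Gaussian white noise of unit strength. The matrix
$\bm B(t)$ is a function of a stationary Markov process $h(t)$, which is
independent of $\bm w$. We make two assumptions.
\begin{itemize}
\item[(A1)] The diffusivity is bounded, $\bm D(t)\le D_*\bm1$, and the bound
 $D_*>0$ can be approached for long times. That is, for any $\epsilon,L>0$
 there is a unit vector $\bm e$ such that, with positive probability,
 $\bm e\cdot\bm D(s)\cdot\bm e\ge(1-\epsilon)D_*$ for all $0\le s\le L$.
\item[(A2)] The transition probability of $h$ over the time $\Delta$ has a
 density $p(h,h')$ with respect to the stationary distribution, and
 $0<p_-\le p\le p_+<\infty$.
\end{itemize}
Both hold for every irreducible finite-state Markov chain with arbitrary
diffusion matrices (not all zero). They also hold for a rigid anisotropic
particle which undergoes rotational diffusion.

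Unless we state otherwise, we use units in which $\Delta=D_*=1$. We define
\begin{equation}
 T\equiv\frac{t-\Delta}\Delta,\qquad
 X_T\equiv\frac{\overline{\delta^2(\Delta;t)}}{4D_*\Delta},\qquad
 Q_T\equiv TX_T=\frac12\int_0^Tds\,
 \Big|\int_s^{s+1}ds'\,\bm B(s')\cdot\bm w(s')\Big|^2 .
\end{equation}
The mean of $X_T$ is $\bar a\equiv\tr\langle\bm D\rangle/2>0$. If $F\ge0$
depends only on $(h,\bm w)$ before some time $s$, and $F'\ge0$ depends only on
$(h,\bm w)$ after $s+1$, then (A2) gives
\begin{equation}
 \label{mixing}
 p_-\langle F\rangle\langle F'\rangle\le\langle FF'\rangle\le
 p_+\langle F\rangle\langle F'\rangle .
\end{equation}

For a given path of $h$, $Q_T$ is a Gaussian quadratic form. We introduce the
operator $(A_T\bm v)(s)=\int_s^{s+1}ds'\,\bm v(s')$ for $0\le s\le T$, and the
covariance operator $C_T=A_T\bm DA_T^*$ with eigenvalues
$\sigma_1\ge\sigma_2\ge\dotsb$. Then $Q_T=\sum_j\sigma_jw_j^2/2$ with
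independent standard normal variables $w_j$, and
\begin{equation}
 \label{det}
 \langle e^{\mu Q_T}\rangle=\langle\det(1-\mu C_T)^{-1/2}\rangle
 \qquad(\mu<1).
\end{equation}
By (A1), $C_T$ is bounded above by its value for $\bm D=\bm1$. The latter is
the restriction to $[0,T]$ of the convolution with
\begin{equation}
 K(s)=\max(1-|s|,0),\qquad
 \hat K(\omega)=\frac{\sin^2(\omega/2)}{(\omega/2)^2},
\end{equation}
where the hat denotes the Fourier transform. In particular $0\le\sigma_j\le1$.

For the Brownian motion $\bm D=\bm1$ and $\mu<1$, it is known \cite{BD} that
$T^{-1}\ln\langle e^{\mu Q_T}\rangle$ converges to
\begin{equation}
 \label{lambda0}
 \Lambda_0(\mu)=-\frac n2\int_{-\infty}^\infty\frac{d\omega}{2\pi}
 \ln[1-\mu\hat K(\omega)] .
\end{equation}
The value $\Lambda_0(1)$ is finite, whereas $\Lambda_0'(\mu)$ diverges as
$\mu\to1$.

\section{Theory}

\subsection{Rate Function}

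We consider the scaled cumulant generating function
\begin{equation}
 \label{scgf}
 \Lambda(\mu)\equiv\lim_{T\to\infty}\frac1T\ln\langle e^{\mu Q_T}\rangle .
\end{equation}
In Appendix~\ref{app_transfer} we construct a transfer operator whose leading
eigenvalue is $e^{\Lambda(\mu)}$. We show there that, for integers $N$ and
uniformly in a complex neighborhood of any real $\mu_0<1$,
\begin{equation}
 \label{sharp}
 \langle e^{\mu Q_N}\rangle=e^{N\Lambda(\mu)}[c(\mu)+O(\theta^N)] ,
\end{equation}
where $\theta<1$, $\Lambda$ and $c$ are analytic, and $c(\mu_0)>0$. Since
$Q_T$ increases with $T$, the limit \eqref{scgf} also exists for real $T$. We
write $\Lambda(1^-)$ for the limit of $\Lambda$ as $\mu\to1$, and define
\begin{equation}
 a_c\equiv\lim_{\mu\to1^-}\Lambda'(\mu)\le\infty .
\end{equation}

Our first main result is the following. Under (A1) and (A2), for every
$\Delta$ and every interval $J\subset(0,\infty)$ of nonzero length,
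\begin{equation}
 \label{ldp}
 \lim_{T\to\infty}\frac1T\ln\Pr(X_T\in J)=-\inf_{a\in J}I(a),\qquad
 I(a)=\sup_{\mu<1}[\mu a-\Lambda(\mu)] .
\end{equation}
The rate function $I(a)$ vanishes only at $\bar a$, and it is strictly convex
for $0<a<a_c$. If $a_c$ is finite, then
\begin{equation}
 \label{linear}
 I(a)=a-\Lambda(1^-)\qquad(a\ge a_c).
\end{equation}
We say that the condensation occurs when $a_c<\infty$.

To prove these statements, we first note that the operator bound on $C_T$
places $\Lambda(\mu)$ between $0$ and $\Lambda_0(\mu)$. Thus $\Lambda(1^-)$ is
finite. Moreover $\Lambda_0(\mu)/\mu\to0$ as $\mu\to-\infty$, and so
$\Lambda'(-\infty)=0$ by convexity. Because $\Lambda'(0)=\bar a>0$, the
analytic function $\Lambda'$ is not constant, and it increases strictly from
$0$ to $a_c$. This gives the stated shape of $I$. The Chernoff bound gives the
upper bound in Eq.~\eqref{ldp}. The G\"artner--Ellis argument \cite{DZ} gives
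the lower bound at every point $a=\Lambda'(\mu)$, that is, for $0<a<a_c$.

The range $a\ge a_c$ needs a separate argument. We test $C_L$ with the
constant function $\bm e/\sqrt L$. Then (A1) shows that, for any
$\epsilon>0$, there is a length $L$ for which $\sigma_1\ge1-\epsilon$ with
positive probability. Since $Q_L\ge\sigma_1w_1^2/2$, we have
$\Pr(Q_L\ge x)\ge\exp[-x/(1-\epsilon)+o(x)]$ for large $x$. We take
$\bar a<a'<a_c$ and discard the windows which start between $L$ and $L+2$.
Eq.~\eqref{mixing} then gives
\begin{equation}
 \label{burst}
 \Pr(Q_T\ge aT)\ge p_-\Pr\big(Q_L\ge(a-a')T\big)\,
 \Pr\big(Q_{T-L-2}\ge a'T\big) .
\end{equation}
The right hand side decays at a rate of at most
$(a-a')/(1-\epsilon)+I(a')$. This tends to $I(a)$ as $\epsilon\to0$ and
$a'\to a_c$. Since $I$ increases strictly above $\bar a$, the lower bound for
intervals follows by subtracting two tail probabilities. This completes the
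proof.

Eq.~\eqref{burst} explains the name of the transition. Beyond $a_c$, the
optimal cost is approached by trajectories in which one short burst carries
the whole excess $(a-a_c)T$.

\subsection{Relation to Relative Standard Deviation}

From Eq.~\eqref{sharp}, the $m$-th cumulant of $Q_N$ is
$N\Lambda^{(m)}(0)+O(1)$ for every $m$. For $m=2$, the variance of $Q_T$ is
the sum of the variance of $\tr C_T/2$ and the mean of $\tr C_T^2/2$. We
evaluate these two terms for large $T$ and restore the units, which gives
\begin{equation}
 \label{rsd}
 \lim_{t\to\infty}t\,\Sigma^2(t;\Delta)=\frac{\Delta}{\bar a^2I''(\bar a)}
 =2\int_0^\infty ds\,\psi_1(s)+\frac4{\Delta^2}\int_0^\Delta ds\,(\Delta-s)^2
 \frac{\tr\langle\bm D(s)\cdot\bm D(0)\rangle}{(\tr\langle\bm D\rangle)^2}.
\end{equation}
The first term is the long time form of Eq.~\eqref{uma}, and the second is the
finite-$\Delta$ correction of Ref.~\cite{UMA}. Thus the known long time RSD
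fixes the parabola at the bottom of $I(a)$.

\subsection{Criterion for Condensation}
\label{sec_criterion}

We now decide when $a_c$ is finite. We consider isotropic switching
diffusivities, $\bm D(t)=D_{h(t)}\bm1$. Here $h(t)$ is an irreducible Markov
chain with a finite number (at least two) of states. It has the generator
$\mathcal L$ and the rates $k_{hh'}$ from $h$ to $h'$, and it satisfies
detailed balance with the equilibrium fractions $\phi_h$. We assume that a
single state $f$ has the largest diffusivity $D_f=D_*$, and write
$k_f=\sum_{h\ne f}k_{fh}$ for its exit rate. All rates are measured in units
of $1/\Delta$.

Let $V$ be the diagonal matrix with the elements $V_h=1-D_h/D_f$. For $y\ge0$,
we write the largest eigenvalue of $\mathcal L-yV$ as $U(y)-k_f$. Then $U$
is nonnegative and decreasing, and $U(0)=k_f$. Since $V_f=0$ is a simple
eigenvalue of $V$, the second order perturbation theory in $1/y$ gives
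\begin{equation}
 \label{g}
 U(y)=\frac gy+O(y^{-2}),\qquad
 g\equiv\sum_{h\ne f}\frac{k_{fh}k_{hf}}{V_h}>0 .
\end{equation}
We also define
\begin{equation}
 \label{Gamma}
 \Gamma\equiv\sup_{y\ge0}\Big(y+\frac{\sqrt3}2n\Big)U(y)\ge g,\qquad
 g_c\equiv\frac34(n-2)^2 .
\end{equation}
Our second main result consists of four statements.
\begin{itemize}
\item[(a)] For $n=1$ and $2$, the condensation occurs for all rates and all
 $\Delta$.
\item[(b)] For $n\ge3$, it occurs if $g>g_c$, and it does not occur if
 $\Gamma\le g_c$. In particular, if $\Gamma=g$, the condition $g>g_c$ is
 necessary and sufficient.
\item[(c)] For $n\ge3$, suppose that we vary $k_f$ by multiplying all rates
 out of $f$ by a common factor. Then there is a single critical value
 $0<k_f^c<\infty$. The condensation occurs for $k_f>k_f^c$ and does not occur
 for $k_f<k_f^c$.
\item[(d)] For $n\ge3$ and $\Gamma=g\le g_c$, the tail of the rate function is
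 \begin{equation}
  \label{tail}
  I(a)=a-\Lambda_0(1)+k_f+\frac{[\sqrt3+\sqrt{g_c-g}]^2}{a}+o(a^{-1})
  \qquad(a\to\infty).
 \end{equation}
\end{itemize}

The proof starts from an exact representation of $\Lambda$. For $0<\mu<1$, let
$\bm\xi(s)$ be a centered stationary Gaussian process, independent of $h$,
whose $n$ independent components have the spectral density
$\hat G=\mu\hat K/(1-\mu\hat K)$. Appendix~\ref{app_dual} shows that
\begin{equation}
 \label{dual}
 \Lambda(\mu)=\Lambda_0(\mu)+\lim_{T\to\infty}\frac1T\ln\Big\langle
 \exp\Big[-\frac12\int_0^Tds\,V_{h(s)}|\bm\xi(s)|^2\Big]\Big\rangle .
\end{equation}
The paths which never leave $f$ give $\Lambda\ge\Lambda_0-k_f$. Therefore
\begin{equation}
 E_b\equiv\Lambda(1^-)-\Lambda_0(1)+k_f
\end{equation}
is nonnegative. We call $E_b$ the binding energy. In
Appendix~\ref{app_binding} we prove that
\begin{equation}
 \label{binding}
 E_b>0\quad\Longrightarrow\quad a_c<\infty .
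\end{equation}

The process $\bm\xi$ is not Markovian, but it can be compared with an
Ornstein--Uhlenbeck (OU) process. We set $\kappa\equiv\sqrt{12(1-\mu)}$. Let
$\bm z(s)$ be the stationary OU process with the generator
$6\nabla^2-\kappa\bm x\cdot\nabla$. Its stationary density is
$P_\kappa(\bm x)\propto e^{-\kappa|\bm x|^2/12}$, and its spectral density is
$12/(\kappa^2+\omega^2)$. Appendix~\ref{app_dual} shows that, in distribution,
\begin{equation}
 \label{split}
 \bm z=\bm\xi+\bm\eta,\qquad
 \langle|\bm\eta|^2\rangle\le\sqrt3\,n\quad\text{for }\kappa\le0.04 ,
\end{equation}
where $\bm\eta$ is an independent centered stationary Gaussian process. It
also shows that
\begin{equation}
 \label{sqrt}
 \Lambda_0(\mu)=\Lambda_0(1)-n\kappa/2+o(\kappa).
\end{equation}

The decomposition \eqref{split} bounds Eq.~\eqref{dual} from both sides (see
Appendix~\ref{app_bounds}). First, for every smooth $\varphi\not\equiv0$ of
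compact support,
\begin{equation}
 \label{lower}
 \Lambda(\mu)-\Lambda_0(\mu)+k_f\ge
 \frac{\int d\bm x\,P_\kappa[-6|\nabla\varphi|^2+\tilde U\varphi^2]}
 {\int d\bm x\,P_\kappa\varphi^2},\qquad
 \tilde U(\bm x)=\frac{2g}{|\bm x|^2}+O(|\bm x|^{-4}),
\end{equation}
where $\tilde U$ is continuous and independent of $\mu$. Second, for $n\ge3$,
$\Gamma\le g_c$ and $\kappa\le0.04$,
\begin{equation}
 \label{upper}
 \Lambda(\mu)-\Lambda_0(\mu)+k_f\le\alpha\kappa,\qquad
 \alpha\equiv\frac{n-2}2-\sqrt{\frac{g_c-\Gamma}3}.
\end{equation}

We can now prove (b). We use the sharp Hardy inequality \cite{Davies}. It
states that, for $n\ge3$, the infimum of
$\int|\nabla\varphi|^2/\int|\bm x|^{-2}\varphi^2$ over smooth functions
compactly supported away from the origin is $(n-2)^2/4$. If $g>g_c$, we can
therefore choose such a function with
$2g\int|\bm x|^{-2}\varphi^2>6\int|\nabla\varphi|^2$. We insert
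$\varphi(\bm x/R)$ into Eq.~\eqref{lower} and let $\kappa\to0$, so that
$P_\kappa$ becomes flat on its support. The $O(|\bm x|^{-4})$ term is smaller
than the other terms by a factor $R^{-2}$. Hence a large $R$ gives $E_b>0$,
and Eq.~\eqref{binding} applies.

If instead $\Gamma\le g_c$, Eqs.~\eqref{sqrt} and \eqref{upper} give $E_b=0$
and
\begin{equation}
 \label{steep}
 \Lambda(1^-)-\Lambda(\mu)\ge
 \Big[1+\sqrt{(g_c-\Gamma)/3}\Big]\kappa+o(\kappa).
\end{equation}
Because $1-\mu=\kappa^2/12$, the slope of $\Lambda$ is unbounded and
$a_c=\infty$. This proves (b).

For $\Gamma=g$, Appendix~\ref{app_bounds} shows that Eq.~\eqref{steep} holds
with equality. Its Legendre transform is Eq.~\eqref{tail}, which proves (d).
The same appendix shows that $E_b>0$ for $n\le2$, which proves (a). Statement
(c) is proved in Appendix~\ref{app_threshold}.

\section{Examples}

We apply the criterion to two-state models with the diffusion coefficients
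$D_f>D_s\ge0$. In this section we restore the unit of time, and we write
$v\equiv1-D_s/D_f$. By (a), the condensation always occurs for $n\le2$, so we
consider $n\ge3$.

\subsection{Markovian Two-State Model}

Let $k_f$ and $k_s$ be the exit rates of the fast and slow states. Then
$g=k_fk_s\Delta^2/v$, and the eigenvalue equation for $U(y)$ reads
\begin{equation}
 U=\frac{k_fk_s\Delta^2}{U+(k_s-k_f)\Delta+vy}.
\end{equation}
Since $U\ge0$, we find that $\Gamma=g$ if
\begin{equation}
 \label{side}
 (k_s-k_f)\Delta\ge\frac{\sqrt3}2nv .
\end{equation}
Under this condition, the condensation occurs if and only if
\begin{equation}
 \label{critical}
 \Delta>\Delta_c\equiv\frac{\sqrt3}2(n-2)\sqrt{\frac{1-D_s/D_f}{k_fk_s}} .
\end{equation}

It is enough to check Eq.~\eqref{side} at $\Delta=\Delta_c$. Indeed, $U$ scales
as $U_\Delta(y)=\Delta\,U_1(y/\Delta)$, and hence
$\Gamma=\sup_y(\Delta^2y+\sqrt3n\Delta/2)U_1(y)$ increases with $\Delta$.
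Therefore Eq.~\eqref{critical} is necessary and sufficient for all $\Delta$,
provided that
\begin{equation}
 \label{range}
 \frac{k_s-k_f}{\sqrt{k_fk_s}}\ge\frac n{n-2}\sqrt{1-\frac{D_s}{D_f}} .
\end{equation}
For example, $n=3$ and $D_f/D_s=k_s/k_f=10$ satisfy Eq.~\eqref{range}. These
ratios are among those simulated in Ref.~\cite{UMA}. For them we obtain
$\Delta_c=3\sqrt3/(2k_s)\approx2.86\,\tau$, where $\tau=1/(k_f+k_s)$. The RSD
in Eq.~\eqref{rsd} is analytic in $\Delta$, and shows no sign of this point.

Some restriction like Eq.~\eqref{range} is unavoidable. From
$\Lambda(1^-)\ge0$ we have $E_b\ge k_f\Delta-\Lambda_0(1)$. Thus the
condensation occurs for $k_f\Delta>\Lambda_0(1)$, however small $k_s$ is.

\subsection{Non-Markovian Two-State Model}

Next we keep the exponential trapping time in the fast state, and give the
slow state the trapping-time distribution
\begin{equation}
 \rho_s(t)=\sum_iq_ik_{s,i}e^{-k_{s,i}t},\qquad q_i>0,\quad\sum_iq_i=1 ,
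\end{equation}
with finitely many terms. This is a discrete version of the non-Markovian
example of Ref.~\cite{UMA}. It is realized by a chain with hidden slow states
$i$ and the rates $k_{fi}=k_fq_i$, $k_{if}=k_{s,i}$, which satisfies detailed
balance. We have $g=k_f\rho_s(0)\Delta^2/v$ and
\begin{equation}
 U=\sum_i\frac{k_fq_ik_{s,i}\Delta^2}{U+(k_{s,i}-k_f)\Delta+vy}.
\end{equation}
Hence $\Gamma=g$ if every $k_{s,i}$ satisfies Eq.~\eqref{side}. By the same
argument as before, the exact threshold is
\begin{equation}
 \label{critical2}
 \Delta_c=\frac{\sqrt3}2(n-2)\sqrt{\frac{v}{k_f\rho_s(0)}},\qquad
 \text{provided that}\quad
 \frac{\min_ik_{s,i}-k_f}{\sqrt{k_f\rho_s(0)}}\ge\frac{n\sqrt v}{n-2}.
\end{equation}
The crossover time of the RSD is determined by the first two moments of the
trapping times \cite{UMA}. In contrast, $\Delta_c$ is determined by
$\rho_s(0)$, that is, by the frequency of very short trapping events.

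\section{Discussions}

\subsection{Comparison with RSD Analysis}

Eq.~\eqref{uma} amounts to replacing $Q_T$ by its noise average $\tr C_T/2$.
Up to boundary terms, this is the time integral of $\tr\bm D/2$. We can bound
the error of this replacement for the whole generating function. For $x<1$ we
have $0\le-\ln(1-x)-x\le x^2/[2(1-\max(x,0))]$. Combining this with
Eq.~\eqref{det} and $\tr C_T^2\le nT\int ds\,K^2=2nT/3$, we obtain
\begin{equation}
 0\le\ln\langle e^{\mu Q_T}\rangle-\ln\langle e^{\mu\tr C_T/2}\rangle
 \le\frac{n\mu^2T}{6[1-\max(\mu,0)]}\qquad(\mu<1).
\end{equation}
Fluctuations of the diffusivity are probed by $\mu=O(\Delta/\tau)$, where the
replacement is accurate for $\Delta\ll\tau$. It fails in the upper tail,
because it forbids $X_T>n/2$. The true rate function is finite there, and its
limiting slope is fixed by $D_*$ rather than by any correlation function.

\subsection{Relation to Other Models and Transitions}

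Linear parts of rate functions are known for Gaussian quadratic forms, where
they come from isolated eigenvalues or from initial conditions \cite{BGR,ZS}.
In our model they come from rare periods of high diffusivity, and they are
absent for a constant diffusivity. The condensation of the displacement in
Refs.~\cite{GMS,GSMS} is controlled by the edge of a continuous distribution
of diffusivities. For finitely many states, the scaled cumulant generating
function of the displacement is the Perron eigenvalue of a finite matrix and
has no singularity. The TAMSD condenses already for two states.

Dynamical transitions which correspond to the loss of a bound state, and which
depend on the dimension, have been found for occupation times of Brownian
motion \cite{NT,KKA}. Inverse-square potentials are also known as the marginal
case of unbinding transitions \cite{LN}. Here no potential is imposed. In
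Eq.~\eqref{dual}, a visit of duration $s$ to a slow state has the weight
$e^{-V_h|\bm\xi|^2s/2}$. The visit can be arbitrarily short, and the integral
over $s$ produces the factor $2/(V_h|\bm\xi|^2)$.

Our results have limits. They do not cover unbounded diffusivities, such as
that of the Gaussian reptation model, or power-law trapping times. We have no
closed form for $\Lambda(\mu)$ or $a_c$. When $\Gamma>g$, statement (b) only
bounds the threshold whose existence is given by (c).

\section{Conclusions}

We have proved a large deviation principle for the TAMSD in the Langevin
equation with a bounded Markovian diffusivity, at any time difference. It
gives the exponential cost of every value of the TAMSD, and it contains the
long time RSD formula as its quadratic approximation. For isotropic switching
diffusivities with detailed balance and one fastest state, the rate function
always ends in a linear branch in one and two dimensions. In higher dimensions
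this requires sufficiently fast switching on the scale of $\Delta$. For
two-state models we have obtained the exact thresholds \eqref{critical} and
\eqref{critical2} in explicit ranges of the parameters. Thus the tail of the
TAMSD carries information on the diffusivity which is not contained in the
RSD.

\appendix

\section{Detailed Calculations for Transfer Operator}
\label{app_transfer}

In this appendix, we prove Eq.~\eqref{sharp}. Let $S_j$ be the pair formed by
the path of $h$ and the noise on $[j,j+1]$. The $S_j$ form a stationary Markov
chain. We write $\bm v_j(s)=\bm B(j+s)\cdot\bm w(j+s)$ for $0\le s\le1$. Then
$Q_N=\sum_{j=0}^{N-1}q(S_j,S_{j+1})$ with
\begin{equation}
 q(S_0,S_1)=\frac12\int_0^1ds\,\Big|\int_s^1\bm v_0+\int_0^s\bm v_1\Big|^2
 =\frac12(\bm v,M\bm v),\qquad\bm v=\bm v_0\oplus\bm v_1 .
\end{equation}
Here $M\ge0$ is a fixed trace class operator on two copies of
$L^2([0,1];\mathbb R^n)$. The Cauchy--Schwarz inequality for the inner
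integral, whose total length is one, gives
\begin{equation}
 M\le s\oplus(1-s),
\end{equation}
where the right hand side is a multiplication operator.

To reach all $\mu<1$, we redistribute $q$ between neighboring segments. We fix
$\epsilon>0$. Let $\Pi$ be the orthogonal projection onto step functions on a
finite mesh. Since $M$ is compact, a fine mesh gives
$\|M-\Pi M\Pi\|\le\epsilon$. We define
\begin{equation}
 \Phi(S_j)=\frac12\int_0^1ds\,\Big(s-\frac12\Big)|\Pi\bm v_j(s)|^2,\qquad
 \tilde q(S_0,S_1)=q(S_0,S_1)-\Phi(S_0)+\Phi(S_1).
\end{equation}
Then $\tilde q=(\bm v,\tilde M\bm v)/2$ with the trace class operator
\begin{equation}
 \tilde M=M+\Pi\big[(\tfrac12-s)\oplus(s-\tfrac12)\big]\Pi,\qquad
 -\tfrac12\le\tilde M\le\tfrac12+\epsilon .
\end{equation}
We recall that $\|\bm B\|\le1$. The Gaussian determinant formula then shows
that the noise averages of $|e^{\mu\tilde q}|^2$ and $|e^{\pm\mu\Phi}|^2$ are
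finite for $|\mathrm{Re}\,\mu|<1/(1+2\epsilon)$. They are bounded uniformly in
the paths of $h$, and locally uniformly in $\mu$. For $\mathrm{Re}\,\mu<0$ the
same holds with the choice $\Phi=0$. These regions cover the real half line
$\mu<1$.

On the $L^2$ space of the distribution of $S_0$, we define
\begin{equation}
 (\mathcal T_\mu F)(S)=
 \big\langle e^{\mu\tilde q(S_0,S_1)}F(S_1)\,\big|\,S_0=S\big\rangle,\qquad
 \langle e^{\mu Q_N}\rangle=
 \big\langle e^{\mu\Phi}\,\mathcal T_\mu^Ne^{-\mu\Phi}\big\rangle .
\end{equation}
For fixed paths $h_0,h_1$ on the two segments, $e^{\mu\tilde q}$ is the kernel
of an operator $t_{h_0h_1}$ in the noise variables. Its Hilbert--Schmidt norm
is bounded by a constant $c_1$. Jensen's inequality gives
$\|\mathcal T_\mu\|\le c_1$, and so $\mathcal T_\mu$ is an analytic family of
bounded operators.

By (A2), $\mathcal T_\mu^2$ is an integral operator with the kernel
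\begin{equation}
 p\big(h(1),h(2)\big)\,\big\langle t_{h_0h_1}t_{h_1h_2}\,\big|\,h_0,h_2
 \big\rangle .
\end{equation}
Its Hilbert--Schmidt norm is at most $p_+c_1^2$. For real $\mu$, this kernel
is strictly positive almost everywhere.

We now use the Jentzsch theorem \cite{Schaefer}. For a compact integral
operator with a strictly positive kernel, the spectral radius is a positive,
algebraically simple eigenvalue with positive left and right eigenfunctions,
and all other eigenvalues have smaller moduli. The operator $\mathcal T_\mu$
is positive and commutes with its square, so its spectrum has the same
structure. We denote its leading eigenvalue by $e^{\Lambda(\mu)}$. An isolated
simple eigenvalue and its projection depend analytically on $\mu$, and the
spectral gap persists nearby \cite{Kato}. This gives Eq.~\eqref{sharp}. The
factor $c(\mu_0)$ is positive because $e^{\pm\mu_0\Phi}$ and the
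eigenfunctions are positive.

\section{Detailed Calculations for Auxiliary Gaussian Process}
\label{app_dual}

In this appendix, we prove Eqs.~\eqref{dual}, \eqref{split} and \eqref{sqrt}.
From here on, the diffusivity is the scalar $D(s)=D_{h(s)}\in[0,1]$, and
$0<\mu<1$. We use the standard expansion of determinants in random walk loops
\cite{BFS}. For a function $F$ of a loop $(s_1,\dots,s_m)$, we define
\begin{equation}
 \mathcal N[F]\equiv\sum_{m=1}^\infty\frac{\mu^m}m\int ds_1\dotsm ds_m\,
 K(s_1-s_2)\dotsm K(s_m-s_1)\,F .
\end{equation}
The steps of a loop are shorter than one. For fixed $s_1$, the integral of the
product of the kernels is
$K_m\equiv\int(d\omega/2\pi)\hat K^m\le1$. Note that
$\Lambda_0(\mu)=(n/2)\sum_m\mu^mK_m/m$.

For an interval $J$, let $D_J$ be equal to $D$ on $J$ and zero elsewhere. We
set
\begin{equation}
 \ell_J\equiv\mathcal N\Big[\prod_iD_J(s_i)\Big],\qquad
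 Z_T(\mu)\equiv\big\langle e^{n\ell_{[0,T]}/2}\big\rangle .
\end{equation}
The kernel of $A_T^*A_T$ lies between $0$ and $K$. It vanishes outside
$[0,T+1]^2$, and it equals $K$ on $[1,T]^2$. Expanding the logarithm, we find
$n\ell_{[1,T]}\le-\ln\det(1-\mu C_T)\le n\ell_{[0,T+1]}$. Therefore
\begin{equation}
 \label{Z}
 \Lambda(\mu)=\lim_{T\to\infty}T^{-1}\ln Z_T(\mu).
\end{equation}

Let $G=\mu K(1-\mu K)^{-1}$ be the covariance operator of one component of
$\bm\xi$. For any multiplication operator $0\le W\le1$, we have
$(1-\mu K)(1+GW)=1-\mu K(1-W)$, and hence
\begin{equation}
 \label{resolvent}
 (1+GW)^{-1}G=\sum_{m\ge1}\mu^m[K(1-W)]^{m-1}K .
\end{equation}
Let $W$ be equal to $1-D$ on $[0,T]$ and zero elsewhere. The average over
$\bm\xi$ in Eq.~\eqref{dual} is $\det(1+GW)^{-n/2}$. We differentiate
$\ln\det(1+\theta GW)$ with respect to $\theta$, use Eq.~\eqref{resolvent},
and integrate over $0\le\theta\le1$. This gives
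\begin{equation}
 \ln\det(1+GW)=\mathcal N\Big[1-\prod_i(1-W(s_i))\Big].
\end{equation}
On the other hand,
\begin{equation}
 \frac2nT\Lambda_0(\mu)-\ell_{[0,T]}=
 \mathcal N\Big[1_{[0,T]}(s_1)\Big(1-\prod_iD_{[0,T]}(s_i)\Big)\Big].
\end{equation}
The two integrands lie in $[0,1]$. They agree unless the loop has points both
inside and outside $[0,T]$. For such a loop, $s_1$ lies within the distance
$m$ of an end point. The two expressions therefore differ by at most
$\sum_m4\mu^mK_m\le4/(1-\mu)$. Together with Eq.~\eqref{Z}, this proves
Eq.~\eqref{dual}.

Next we compare the spectral densities. With $x=\omega/2$ and
$\Omega\equiv1/\hat K-1$, we have $\hat G=\mu/(1-\mu+\Omega)$. For $|x|<\pi$,
\begin{equation}
 \Omega=\frac{x^2}{\sin^2x}-1=\sum_{j\ge1}b_jx^{2j},\qquad
 b_j=\frac{2(2j-1)\zeta(2j)}{\pi^{2j}} .
\end{equation}
Here $b_1=1/3$, $b_2=1/15$, and $b_{j+1}/b_j\le5/(3\pi^2)<1/5$ for $j\ge2$.
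Thus $\Omega\le(x^2/3)/(1-x^2/5)$ for $x^2<5$. Also $\Omega\ge x^2/3$ for all
$x$. This follows from the series for $|x|<\pi$, and from $\Omega\ge x^2-1$
otherwise. Combining these bounds, we obtain
\begin{equation}
 0\le\frac{12}{\omega^2}-\frac1\Omega\le\min\Big(\frac35,\frac{12}{\omega^2}
 \Big).
\end{equation}
Adding $1-\mu$ to both $\omega^2/12$ and $\Omega$ only reduces the difference
of their reciprocals. Therefore
\begin{equation}
 \label{spectra}
 0\le\frac{12}{\kappa^2+\omega^2}-\hat G\le
 \frac{\kappa^2}{\kappa^2+\omega^2}+\min\Big(\frac35,\frac{12}{\omega^2}\Big).
\end{equation}
We take this difference as the spectral density of each component of
$\bm\eta$. The variance of a component is then at most
$\kappa/2+12/(\sqrt5\pi)<\kappa/2+1.71$, which is less than $\sqrt3$ for
$\kappa\le0.04$. This proves Eq.~\eqref{split}. Both $\bm\xi$ and $\bm\eta$
have continuous paths, since their spectral densities are at most
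$12/\omega^2$.

Finally, we have
$\Lambda_0(1)-\Lambda_0(\mu)=(n/2)\int(d\omega/2\pi)\ln[1+\kappa^2/(12\Omega)]$.
After the change of variable $\omega=\kappa u$, the integrand is bounded by
$\ln(1+u^{-2})$ and converges to it. Since $\int du\ln(1+u^{-2})=2\pi$, we
obtain Eq.~\eqref{sqrt}.

\section{Detailed Calculations for Upper and Lower Bounds}
\label{app_bounds}

We first prove the lower bound. The determinant $\det(1+W^{1/2}GW^{1/2})$
increases with the covariance $G$. By Eq.~\eqref{spectra}, the average in
Eq.~\eqref{dual} therefore decreases when $\bm\xi$ is replaced by $\bm z$. The
pair $(\bm z,h)$ is a reversible Markov process. By the Feynman--Kac formula,
the new average is $(1,e^{T\mathcal H}1)$ with
\begin{equation}
 \mathcal H=6\nabla^2-\kappa\bm x\cdot\nabla+\mathcal L-|\bm x|^2V/2 ,
\end{equation}
which is self-adjoint for the weight $\phi_hP_\kappa(\bm x)$. For a bounded
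trial function $F$, positivity of the semigroup gives
$(F,e^{T\mathcal H}F)\le\|F\|_\infty^2(1,e^{T\mathcal H}1)$. The spectral
theorem and Jensen's inequality then give
\begin{equation}
 \label{rayleigh}
 \Lambda(\mu)-\Lambda_0(\mu)\ge(F,\mathcal HF)/(F,F).
\end{equation}

Let $u_h(y)$ be the positive leading eigenvector of $\mathcal L-yV$,
normalized by $\|u\|^2=\sum_h\phi_hu_h^2=1$. It is smooth in $y$ and analytic
in $1/y$ near $y=\infty$, so that $\|u'(y)\|=O(y^{-2})$. We choose
$F_h(\bm x)=\varphi(\bm x)u_h(|\bm x|^2/2)$ and use $(u,u')=0$. Then
Eq.~\eqref{rayleigh} becomes Eq.~\eqref{lower} with
\begin{equation}
 \tilde U(\bm x)=U(|\bm x|^2/2)-6|\bm x|^2\|u'(|\bm x|^2/2)\|^2 .
\end{equation}

For $n\le2$ we use another trial function, as for weakly bound states in low
dimensions \cite{Simon}. We pick a state $h$ with $k_{fh}>0$, and a smooth
nonzero function $\vartheta\ge0$ supported in the unit ball. We take
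$F_f=\varphi$ and $F_h=\epsilon\vartheta$, with all other components zero,
where $\varphi$ has compact support and equals one on the unit ball. In the
limit $\kappa\to0$, $(F,(\mathcal H+k_f)F)$ is proportional to
\begin{equation}
 -6\phi_f\int|\nabla\varphi|^2+2\epsilon\phi_fk_{fh}\int\vartheta
 +O(\epsilon^2),
\end{equation}
where the last term does not depend on $\varphi$. We fix a small $\epsilon>0$
so that the last two terms have a positive sum. For $n\le2$, a linear ($n=1$)
or logarithmic ($n=2$) cutoff makes $\int|\nabla\varphi|^2$ arbitrarily small.
Hence $E_b>0$.

We turn to the upper bound. For a fixed path $\bm\xi$, the average over $h$ in
Eq.~\eqref{dual} is obtained from a linear differential equation. Its
coefficient matrix $\mathcal L-|\bm\xi(s)|^2V/2$ is self-adjoint for the
weight $\phi_h$. The logarithmic growth rate of the norm of the solution is
thus at most the largest eigenvalue, and
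\begin{equation}
 \label{adiabatic}
 \Big\langle e^{-\frac12\int_0^Tds\,V_{h(s)}|\bm\xi(s)|^2}\Big\rangle_h\le
 \exp\int_0^Tds\,\big[U(|\bm\xi(s)|^2/2)-k_f\big].
\end{equation}
From Eqs.~\eqref{Gamma} and \eqref{split} and the convexity of the reciprocal,
\begin{equation}
 U(|\bm x|^2/2)\le\frac{2\Gamma}{|\bm x|^2+\sqrt3n}\le
 \Big\langle\frac{2\Gamma}{|\bm x+\bm\eta(s)|^2}\Big\rangle_{\bm\eta}.
\end{equation}
We insert this into Eq.~\eqref{adiabatic} and move the average over $\bm\eta$
out of the exponent by Jensen's inequality. The average in Eq.~\eqref{dual} is
then at most
\begin{equation}
 \label{hardyfk}
 e^{-k_fT}\Big\langle\exp\int_0^Tds\,\frac{2\Gamma}{|\bm z(s)|^2}\Big\rangle .
\end{equation}

The exponent $\alpha$ in Eq.~\eqref{upper} satisfies
$3\alpha(n-2-\alpha)=\Gamma$. We also have
$\nabla\cdot(P_\kappa\bm x/|\bm x|^2)=[(n-2)/|\bm x|^2-\kappa/6]P_\kappa$. An
integration by parts gives, for $n\ge3$ and smooth $\varphi$ of compact
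support,
\begin{equation}
 \label{square}
 \int P_\kappa\Big[-6|\nabla\varphi|^2+\frac{2\Gamma}{|\bm x|^2}\varphi^2\Big]
 =\alpha\kappa\int P_\kappa\varphi^2
 -6\int P_\kappa\Big|\nabla\varphi+\frac{\alpha\bm x}{|\bm x|^2}\varphi\Big|^2 .
\end{equation}
Consequently, the OU generator plus any bounded truncation of
$2\Gamma/|\bm x|^2$ has its spectrum below $\alpha\kappa$. By the Feynman--Kac
formula and monotone convergence, the average in Eq.~\eqref{hardyfk} is at
most $e^{\alpha\kappa T}$. This proves Eq.~\eqref{upper}.

Finally, we show that Eq.~\eqref{upper} is sharp when $\Gamma=g$. In
Eq.~\eqref{lower} we take
$\varphi(\bm x)=|\bm x|^{-\alpha}\vartheta(\sqrt\kappa\,\bm x)$, where
$\vartheta$ is now smooth and compactly supported away from the origin. By
Eq.~\eqref{square}, the right hand side of Eq.~\eqref{lower} is
\begin{equation}
 \kappa\bigg[\alpha-\frac{6\int P_1|\bm x|^{-2\alpha}|\nabla\vartheta|^2}
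 {\int P_1|\bm x|^{-2\alpha}\vartheta^2}\bigg]+O(\kappa^2).
\end{equation}
We have $n-2\alpha\ge2$. Hence the ratio tends to zero when $\vartheta\to1$
with a logarithmic cutoff at the origin and an ordinary cutoff at infinity. It
follows that $\Lambda-\Lambda_0+k_f=\alpha\kappa+o(\kappa)$, which is the
equality in Eq.~\eqref{steep}.

\section{Relation between Binding Energy and Condensation}
\label{app_binding}

In this appendix, we prove Eq.~\eqref{binding}. We assume $E_b>0$, and we
bound $\partial_\mu\ln Z_T$ uniformly as $\mu\to1$. We denote by $\Pr_\mu$ and
$\langle\dots\rangle_\mu$ the probability and the average for the paths of $h$
with the weight $e^{n\ell_{[0,T]}/2}/Z_T$.

We choose $y>0$ with $U(y)\le E_b/4$, and then $0<\epsilon\le1$ with
$y\epsilon\le E_b/4$. Let $T$ be an integer, and let $W=1-D_{[0,T]}$, so that
here $W=1$ outside $[0,T]$. We call a cell $[j,j+1]$ marked if the integral of
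$W$ over it is at least $\epsilon$. The cells $j=-1$ and $j=T$ are always
marked.

We first estimate the operator $\mathcal G=(1+GW)^{-1}G$, whose kernel is
continuous by Eq.~\eqref{resolvent}. From
$\mathcal G=G^{1/2}(1+G^{1/2}WG^{1/2})^{-1}G^{1/2}$ we have
\begin{equation}
 0\le\mathcal G\le G,\qquad W^{1/2}\mathcal GW^{1/2}\le1 .
\end{equation}
We regard $\mathcal G$ as the covariance of a centered Gaussian process
$\chi(s)$. The first inequality and $\hat G\le12/\omega^2$ show that
$\chi(s)-\chi(s')$ has a variance of at most $12|s-s'|$. The second shows that
the $W$-weighted mean of $\chi$ over a marked cell has a variance of at most
$1/\epsilon$. If $d(s)$ is the distance from $s$ to the nearest marked cell,
it follows that
\begin{equation}
 \label{green}
 \mathcal G(s,s)\le2/\epsilon+24[d(s)+1],
\end{equation}
independently of $\mu$.

By Eq.~\eqref{resolvent} and the cyclic symmetry of the loops,
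\begin{equation}
 \label{derivative}
 \mu\,\partial_\mu\ell_{[0,T]}=\int_0^Tds\,D(s)\mathcal G(s,s).
\end{equation}
In the same way, the loops which visit a given cell contribute to
$\ell_{[0,T]}$ at most the integral of $\mathcal G(s,s)$ over that cell. For a
marked cell, this is at most $c_\epsilon\equiv2/\epsilon+24$.

For $-1\le i<j\le T$, let $\mathcal E_{ij}$ be the event that the cells $i$
and $j$ are marked and the $L=j-i-1$ cells between them are not. A loop cannot
cross a cell without visiting it. Therefore
\begin{equation}
 0\le\ell_{[0,T]}-\ell_{[0,i]}-\ell_{[i+1,j]}-\ell_{[j+1,T]}\le2c_\epsilon ,
\end{equation}
where empty intervals contribute zero. The first inequality always holds, and
the second holds on $\mathcal E_{ij}$. We also have
$n\ell_{[i+1,j]}/2\le\Lambda_0(1)L$.

We use the second inequality in the numerator of
$\Pr_\mu(\mathcal E_{ij})$, and the first in its denominator $Z_T$. Then we
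factorize both averages across the two cells by Eq.~\eqref{mixing}. The
factors from the two outer intervals cancel, and we obtain
\begin{equation}
 {\Pr}_\mu(\mathcal E_{ij})\le e^{nc_\epsilon}\frac{p_+^2}{p_-^2}\,
 \frac{e^{\Lambda_0(1)L}}{Z_L(\mu)}\,
 \Pr\Big(\int_0^Lds\,V_{h(s)}\le\epsilon L\Big).
\end{equation}
By the Chernoff bound, the last probability is at most
$e^{[y\epsilon+U(y)-k_f]L}\le e^{(E_b/2-k_f)L}$.

We now fix $0<\mu_0<1$ with $\Lambda(\mu_0)>\Lambda(1^-)-E_b/4$. Since $Z_L$
increases with $\mu$, Eq.~\eqref{Z} gives
$Z_L(\mu)\ge c_2e^{[\Lambda(1^-)-E_b/4]L}$ for all $L$ and all
$\mu_0\le\mu<1$, with $c_2>0$. Thus
\begin{equation}
 {\Pr}_\mu(\mathcal E_{ij})\le c_3e^{-E_bL/4},
\end{equation}
where $c_3$ is independent of $T$ and $\mu$. From Eqs.~\eqref{green} and
\eqref{derivative}, we conclude that
\begin{equation}
 \mu\,\partial_\mu\ln Z_T\le\frac n2\sum_{i<j}{\Pr}_\mu(\mathcal E_{ij})\,
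 (L+1)\Big[\frac2\epsilon+24(L+1)\Big]\le c_4T .
\end{equation}
Hence $\Lambda'(\mu)\le c_4/\mu_0$ for $\mu_0\le\mu<1$, and $a_c$ is finite.

\section{Existence of Critical Exit Rate}
\label{app_threshold}

In this appendix, we prove statement (c) of Sec.~\ref{sec_criterion}.
Multiplying the rates out of $f$ by a common factor preserves detailed
balance, and $g$ is proportional to $k_f$. Thus $E_b>0$ for large $k_f$.

For small $k_f$ we estimate $\Gamma$. In the orthonormal basis, $\mathcal L$
has the off-diagonal elements $\sqrt{k_{hh'}k_{h'h}}$, and its block without
the state $f$ is nonpositive. For the normalized leading eigenvector $u$ in
this basis, we therefore have
\begin{equation}
 U(y)\le\sum_{h\ne f}\Big[2\sqrt{k_{fh}k_{hf}}\,|u_h|+(k_f-yV_h)u_h^2\Big].
\end{equation}
Let $V_{\min}=\min_{h\ne f}V_h$. For $y\ge2k_f/V_{\min}$, the right hand side
is at most $2g/y$. For smaller $y$ we use $U\le k_f$. It follows that
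\begin{equation}
 \Gamma\le\frac{\sqrt3}2nk_f+2\max(g,k_f^2/V_{\min}),
\end{equation}
which tends to zero with $k_f$. By Eq.~\eqref{upper}, $E_b=0$ for small $k_f$.

Next we compare two values $k<k'$ of $k_f$. Let $T_s$ be the time spent
outside $f$ during $[0,T]$, and let $N_f$ be the number of exits from $f$. Up
to a factor from the initial distributions, which is bounded away from zero,
the ratio of the path probabilities is $(k'/k)^{N_f}e^{-(k'-k)(T-T_s)}$. We
drop the factor $(k'/k)^{N_f}\ge1$ and apply Jensen's inequality in the
weighted ensemble for $k$. This gives
\begin{equation}
 0\le\limsup_{T\to\infty}\frac{\langle T_s\rangle_\mu}T\le\beta(\mu)\equiv
 \frac{\Lambda(\mu;k')+k'-\Lambda(\mu;k)-k}{k'-k}.
\end{equation}
As $\mu\to1$, $\beta(\mu)$ tends to $[E_b(k')-E_b(k)]/(k'-k)$. Hence $E_b$ is
nondecreasing in $k_f$, and $k_f^c\equiv\sup\{k_f:E_b=0\}$ is positive and
finite. For $k_f>k_f^c$, the condensation follows from Eq.~\eqref{binding}.

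For $k<k_f^c$ we choose $k<k'<k_f^c$, so that $\beta(\mu)\to0$. A loop of $m$
steps with $m\le s_1\le T-m$ stays inside $[0,T]$. We also have
$\prod_iD(s_i)\ge1-\sum_iV_{h(s_i)}$. For any integer $m_0$, these two facts
give
\begin{equation}
 \partial_\mu\ell_{[0,T]}\ge\sum_{m=1}^{m_0}\mu^{m-1}K_m(T-2m-mT_s).
\end{equation}
The function $\ln Z_T$ is convex in $\mu$, and so
$T^{-1}\partial_\mu\ln Z_T\to\Lambda'(\mu)$. Therefore
\begin{equation}
 \Lambda'(\mu)\ge\frac n2\sum_{m=1}^{m_0}\mu^{m-1}K_m[1-m\beta(\mu)] .
\end{equation}
We let $\mu\to1$ and then $m_0\to\infty$. Since
$\sum_mK_m=\int d\omega/(2\pi\Omega)=\infty$, we obtain $a_c=\infty$.

\end{document}
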